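\documentclass[10pt,journal,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\deff}{\stackrel{\rm def}{=}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Nonexistence of Perfect Codes with the Kendall $\tau$-Metric \\ for Almost All Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Errors in the rank modulation scheme for flash memories are corrected by codes in the symmetric group $S_n$ with the Kendall $\tau$-metric. Perfect single-error-correcting codes in this metric have been ruled out only for primes $n\geq 5$ and for seven composite lengths. We prove that no such code exists if $n$ has a prime factor $p\geq 59$. This leaves only $O((\log N)^{16})$ lengths up to~$N$. For the lengths covered, every single-error-correcting code has at most $(1-23^{-n})(n-1)!$ codewords, and we obtain a similar bound for minimum distance four. For every $t\geq 2$ we prove that perfect $t$-error-correcting codes exist for at most finitely many $n$. Finally, for every fixed diameter $D$ and large $n$ we determine all optimal anticodes, and we deduce that for every $D\geq 4$ there are $D$-diameter perfect codes for at most finitely many $n$.
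\end{abstract}

\section{Introduction}

A flash memory stores data in the charge levels of its cells. These levels are hard to set precisely and they drift with time. The \emph{rank modulation} scheme~\cite{JMSB09} avoids both difficulties by recording only the order of the levels, so that $n$ cells store an element of $S_n$, the set of permutations of $n$ elements. A small drift exchanges two cells which are consecutive in this order. The number of such exchanges which separate two permutations is their Kendall $\tau$-distance. Let $P(n,d)$ be the maximum size of a code in $S_n$ with Kendall $\tau$-distance at least $d$ between codewords. Constructions and bounds can be found in~\cite{BM10,BE15,JSB10}. The sphere packing bound gives $P(n,3)\leq (n-1)!$, with equality exactly when there is a perfect single-error-correcting code in $S_n$.

Edelman and White~\cite{EW90} and Buzaglo and Etzion~\cite{BE15} proved that there is no such code if $n\geq 5$ is a prime or $4\leq n\leq 10$. Abdollahi et al.~\cite{ABJKPS} excluded $n=14$ and $n=15$ by computer, and they made a conjecture which would exclude $n=2p$ for odd primes $p$. To our knowledge, no other composite length has been excluded. For prime $n$, the difference $(n-1)!-P(n,3)$ was bounded from below by about $n/3$ in~\cite{ABJKPS}, and by a quantity of size at most $n^{n/12}$ by Parvaresh et al.~\cite{PSABJK}. Wang et al.~\cite{WWYF} excluded perfect $t$-error-correcting codes for $2\leq t\leq 5$ and certain $n$ for which the size of a ball does not divide $n!$.

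Buzaglo and Etzion~\cite{BE15} also proved a code-anticode bound for this metric, which gives $P(n,4)\leq \frac{n!}{2(n-1)}$. This was recently lowered by one for $n=7$ and $n=8$ by Abiad et al.~\cite{AJMR}. The optimal anticodes of diameter 2, and the optimal size for diameter 3, were found in~\cite{BE15}. It was asked there whether balls and double balls are optimal for larger diameters, and it was conjectured that there are no $D$-diameter perfect codes for $2\leq D<\binom{n}{2}-1$.

Our first main result is that there is no perfect single-error-correcting code in $S_n$ whenever $n$ has a prime factor $p\geq 59$. Thus the set of excluded lengths, which so far had density zero, contains all but $O((\log N)^{16})$ of the lengths up to $N$. For these lengths we show that $(n-1)!-P(n,3)\geq (n-1)!/23^n$, which is $(n!)^{1-o(1)}$. Our second main result is that for every $t\geq 2$ there is no perfect $t$-error-correcting code in $S_n$ once $n$ is large enough. More generally, we prove the conjecture on diameter perfect codes for every fixed $D\geq 4$ and all large $n$, and for $D=2,3$ and almost all $n$. On the way we answer the question on optimal anticodes for every fixed diameter and all large $n$. We do not settle the single-error-correcting case completely, since our method says nothing about lengths whose prime factors are all at most 53.

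Our starting point is to count codewords in the cosets of a Young subgroup. This idea goes back to Rothaus and Thompson~\cite{RT66}, and it is the one used in~\cite{ABJKPS,BE15,EW90,PSABJK}. The counts satisfy a linear system whose constant solution is not integral. Earlier proofs show that the system is nonsingular, or solve it by computer, and this is what confines them to prime or small lengths. We allow the system to be singular. We show instead that at one particular coset, which is far from all the equations in which diagonal dominance fails, every bounded solution is extremely close to the constant one. The estimate is a discrete relative of Agmon's decay estimates for eigenfunctions~\cite{Agm82}, and we prove it by a comparison with Young's lattice.

The paper has the following structure. Section~\ref{sec:basic} contains the definitions, the linear system, and its relation to Young's lattice. In Section~\ref{sec:nonexist} we prove the decay estimate and apply it to single-error-correcting codes. In Section~\ref{sec:diameter} we treat minimum distance four, optimal anticodes, and perfect and diameter perfect codes with larger distances. Section~\ref{sec:conclusion} lists the problems which remain open. The theorem on optimal anticodes is proved in the Appendix.

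\section{Basic Concepts}
\label{sec:basic}

We use the conventions of~\cite{BE15}. Let $[n]\deff\{1,2,\ldots,n\}$. A permutation is written as $\sigma=[\sigma(1),\ldots,\sigma(n)]$, the product is given by $(\pi\circ\sigma)(i)=\sigma(\pi(i))$, and $\varepsilon$ is the identity. For $i\in[n-1]$ let $s_i$ be the transposition $(i,i+1)$, so that $s_i\circ\sigma$ is $\sigma$ with the entries in positions $i$ and $i+1$ exchanged. The Kendall $\tau$-distance $d_K(\sigma,\pi)$ is the least number of such exchanges which lead from $\sigma$ to $\pi$, and $w_K(\sigma)\deff d_K(\sigma,\varepsilon)$ is the \emph{weight} of $\sigma$. Let $I(\sigma)$ be the set of pairs $(a,b)$ such that $a<b$ and $b$ precedes $a$ in $\sigma$. It is well known~\cite{JSB10,Knu98} that
\begin{equation}
\label{eq:dist}
d_K(\sigma,\pi)=|I(\sigma)\,\triangle\, I(\pi)|,
\end{equation}
and that the metric is right invariant, i.e., $d_K(\sigma\circ\rho,\pi\circ\rho)=d_K(\sigma,\pi)$.

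Let $B_{n,t}$ be the ball of radius $t$ centered at $\varepsilon$. A \emph{double ball} of radius $t$ is a union of two balls of radius $t$ whose centers are at distance one. Every double ball is a right translate of one of the sets
$$
DB^{i}_{n,t}\deff B_{n,t}\cup (B_{n,t}\circ s_i),\qquad i\in[n-1].
$$
By~(\ref{eq:dist}), the distances from any permutation to $\varepsilon$ and to $s_i$ differ by exactly one. Hence, as observed in~\cite{BE15}, the two balls intersect in $DB^i_{n,t-1}$, and
\begin{equation}
\label{eq:DB}
|DB^i_{n,t}|+|DB^i_{n,t-1}|=2|B_{n,t}|,
\end{equation}
where $DB^i_{n,-1}$ is empty. In particular, $|DB^i_{n,t}|$ does not depend on $i$. We define
$$
b(n,2t)\deff|B_{n,t}|,\qquad b(n,2t+1)\deff|DB^i_{n,t}|.
$$
For example, $b(n,2)=n$ and $b(n,3)=2(n-1)$.

An \emph{anticode} of diameter $D$ is a subset of $S_n$ in which all distances are at most $D$. It is \emph{optimal} if no such subset is larger. A ball and a double ball of radius $t$ are anticodes of diameter $2t$ and $2t+1$, respectively. If $\cC$ is a code with minimum distance at least $D+1$ and $\cA$ is an anticode of diameter $D$, then $|\cC|\cdot|\cA|\leq n!$ by the code-anticode bound~\cite{BE15}. If equality holds for some $\cA$, which must then be optimal, $\cC$ is called \emph{$D$-diameter perfect}~\cite{AAK01}. A \emph{perfect $t$-error-correcting code} is a code for which the balls of radius $t$ around the codewords partition $S_n$. Equivalently, it has minimum distance at least $2t+1$ and size $n!/b(n,2t)$.

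We now describe the linear system. Fix an integer $k$ with $1\leq k<n$, and write $n=mk+r$, where $1\leq r\leq k$. Let $\bu_0$ be the nondecreasing word of length $n$ in which each of the letters $1,\ldots,m$ appears $k$ times and the letter $m+1$ appears $r$ times. Let $W$ be the set of all rearrangements of $\bu_0$, and let
$$
h\deff (k!)^m\, r!\,,
$$
so that $|W|=n!/h$. For $\rho\in S_n$ and $\bu=(u_1,\ldots,u_n)\in W$, let $\rho\bu\deff(u_{\rho(1)},\ldots,u_{\rho(n)})$. Then $(\pi\circ\rho)\bu=\pi(\rho\bu)$. An index $i\in[n-1]$ is \emph{active} in $\bu$ if $u_i\neq u_{i+1}$, i.e., if $s_i\bu\neq\bu$. Let $\inv(\bu)$ be the number of pairs $i<j$ with $u_i>u_j$. For $\bv,\bu\in W$, the set
$$
T(\bv,\bu)\deff\{\sigma\in S_n~:~\sigma\bv=\bu\}
$$
is a coset of a Young subgroup and has size $h$.

\begin{lemma}
\label{lem:system}
Let $\cC\subseteq S_n$ have minimum distance at least $D+1$, let $\cA$ be an anticode of diameter $D$ and size $b$, and let $\delta\deff 1-b|\cC|/n!$. For $\bv,\bu\in W$ define the integer
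$$
y_{\bv}(\bu)\deff b\,|\cC\cap T(\bv,\bu)|-h,
$$
and let $Y(\bu)$ be the average of $|y_{\bv}(\bu)|$ over $\bv\in W$. Then the following hold for every $\bu\in W$.
\begin{itemize}
\item[(1)] $\sum_{\rho\in\cA}y_{\bv}(\rho\bu)=-b\,e_{\bv}$, where the numbers $e_{\bv}$ are nonnegative and their average over $\bv\in W$ is $\delta h$.
\item[(2)] $|y_{\bv}(\bu)|\leq bh$ for all $\bv$, and $Y(\bu)\leq 2h$.
\item[(3)] If $b$ has a prime factor $p>k$, then $|y_{\bv}(\bu)|\geq 1$ for all $\bv$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_{\bv}(\bu)\deff|\cC\cap T(\bv,\bu)|$. For fixed $\bu$, the sets $T(\bv,\bu)$, $\bv\in W$, partition $S_n$. Hence the average of $b\,x_{\bv}(\bu)$ over $\bv$ is $bh|\cC|/n!=(1-\delta)h$. We have $T(\bv,\rho\bu)=\rho\circ T(\bv,\bu)$, and each anticode $\cA\circ\sigma$ contains at most one codeword. Therefore,
$$
\sum_{\rho\in\cA}x_{\bv}(\rho\bu)=\sum_{\sigma\in T(\bv,\bu)}|\cC\cap(\cA\circ\sigma)|\leq h.
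$$
Let $e_{\bv}$ be $h$ minus the left-hand side. Its average is $h-(1-\delta)h=\delta h$, and (1) follows. In particular, $\delta\geq 0$. Claim (2) follows from $0\leq x_{\bv}(\bu)\leq h$ and $Y(\bu)\leq(1-\delta)h+h$. Finally, a prime $p>k$ does not divide $h$. If it divides $b$, then it does not divide $y_{\bv}(\bu)$, which proves (3).
\end{proof}

We will compare $W$ with a power of \emph{Young's lattice}. This is the graph whose vertices are the integer partitions, where $\lambda\sim\nu$ if their diagrams differ in exactly one box. Let $|\lambda|$ be the number of boxes of $\lambda$. If $\lambda$ has $q$ distinct part sizes, then its degree in this graph is $\deg\lambda=2q+1$, and $q(q+1)\leq 2|\lambda|$. For every positive integer $j$ we have $(q-j)(q-j+1)\geq 0$, i.e., $2q+1\leq q(q+1)/j+j$. Hence,
\begin{equation}
\label{eq:deg}
\deg\lambda\leq \frac{2|\lambda|}{j}+j .
\end{equation}

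Given $\bu\in W$ and a letter $\ell\in[m]$, record for each occurrence of $\ell$ in $\bu$ the number of larger letters to its left. These numbers are nondecreasing from left to right, and the nonzero ones are the parts of a partition $\lambda^{\ell}(\bu)$. Let $\boldsymbol{\lambda}(\bu)\deff(\lambda^1(\bu),\ldots,\lambda^m(\bu))$.

\begin{lemma}
\label{lem:embed}
The map $\boldsymbol{\lambda}$ has the following properties.
\begin{itemize}
\item[(1)] It is injective, and $\sum_{\ell}|\lambda^{\ell}(\bu)|=\inv(\bu)$.
\item[(2)] If $i$ is active in $\bu$, then $\boldsymbol{\lambda}(s_i\bu)$ is obtained from $\boldsymbol{\lambda}(\bu)$ by replacing one coordinate with one of its neighbors in Young's lattice. Distinct active indices give distinct $m$-tuples.
\item[(3)] For every positive integer $j$, at most $2\inv(\bu)/j+mj$ indices are active in $\bu$.
\end{itemize}
\end{lemma}

\begin{proof}
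To recover $\bu$, start with the $r$ copies of $m+1$ and insert the letters $m,m-1,\ldots,1$ in turn. The partition $\lambda^{\ell}(\bu)$ determines where the copies of $\ell$ go. The formula for $\inv(\bu)$ is immediate from the definition. An exchange of two distinct adjacent letters changes by one the number recorded for the smaller of them, and it changes no other recorded number. The words $s_i\bu$ for active $i$ are distinct, so (2) follows from injectivity. By (2), the number of active indices is at most $\sum_{\ell}\deg\lambda^{\ell}(\bu)$, and (3) follows from (1) and~(\ref{eq:deg}).
\end{proof}

Finally, let $f^{\lambda}$ be the number of standard Young tableaux of shape $\lambda$. We need three classical identities~\cite{Sta88}:
\begin{equation}
\label{eq:young}
\sum_{\substack{\nu\sim\lambda\\ |\nu|>|\lambda|}}f^{\nu}=(|\lambda|+1)f^{\lambda},\qquad
\sum_{\substack{\nu\sim\lambda\\ |\nu|<|\lambda|}}f^{\nu}=f^{\lambda}~~(\lambda\neq\emptyset),\qquad
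\sum_{\lambda}f^{\lambda}\frac{z^{|\lambda|}}{|\lambda|!}=e^{z+z^2/2}.
\end{equation}

\section{The Nonexistence of Perfect Single-Error-Correcting Codes}
\label{sec:nonexist}

For a real function $F$ on $W$, define
$$
(\Lambda F)(\bu)\deff\sum_{i\text{ active in }\bu}\bigl(F(\bu)+F(s_i\bu)\bigr).
$$
An index $i$ is active in $\bu$ if and only if it is active in $s_i\bu$. Hence $\Lambda$ is symmetric with respect to the inner product $\langle F,G\rangle\deff\sum_{\bu\in W}F(\bu)G(\bu)$.

We will see that a perfect code gives a function $Y$ with $1\leq Y\leq 2h$ and $nY\leq\Lambda Y$. Near $\bu_0$ few indices are active, and there this inequality forces $Y$ to grow quickly as we move away from $\bu_0$. The logarithm of the total growth is of order $nk$, while $\log h$ is only of order $n\log k$. For a large enough constant $k$ this is a contradiction. The growth is measured by the following test functions.

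For $\theta\geq 0$, let
$$
a(\theta)\deff 7(e^{\theta/7}-1),\qquad c(\theta)\deff 7a(\theta)+7\theta,
$$
so that $a'=1+a/7$ and $c'=a+14$. With the convention $0^0=1$, define
$$
\phi_{\theta}(\lambda)\deff e^{c(\theta)}f^{\lambda}\,\frac{a(\theta)^{|\lambda|}}{|\lambda|!},\qquad
F_{\theta}(\bu)\deff\prod_{\ell=1}^{m}\phi_{\theta}\bigl(\lambda^{\ell}(\bu)\bigr).
$$

\begin{lemma}
\label{lem:test}
The nonnegative functions $F_{\theta}$ have the following properties.
\begin{itemize}
\item[(1)] $F_0(\bu_0)=1$, and $F_0(\bu)=0$ for $\bu\neq\bu_0$.
\item[(2)] $(\Lambda F_{\theta})(\bu)\leq\frac{\partial}{\partial\theta}F_{\theta}(\bu)$ for all $\theta>0$ and $\bu\in W$.
\item[(3)] $\sum_{\bu\in W}F_{\theta}(\bu)\leq e^{218m\theta/7}$ for $0\leq\theta\leq 7$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (1) holds since $a(0)=c(0)=0$ and $\bu_0$ is the only word with $\inv(\bu)=0$.

Let $\theta>0$ and $a=a(\theta)$. By the first two identities in~(\ref{eq:young}), and by~(\ref{eq:deg}) with $j=14$,
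$$
\sum_{\nu\sim\lambda}\bigl(\phi_{\theta}(\lambda)+\phi_{\theta}(\nu)\bigr)
=\Bigl(\deg\lambda+a+\frac{|\lambda|}{a}\Bigr)\phi_{\theta}(\lambda)
\leq\Bigl(a+14+|\lambda|\Bigl(\frac1a+\frac17\Bigr)\Bigr)\phi_{\theta}(\lambda)
=\frac{\partial}{\partial\theta}\phi_{\theta}(\lambda).
$$
Write $\lambda^{\ell}=\lambda^{\ell}(\bu)$. By Lemma~\ref{lem:embed}(2), and since all the terms below are nonnegative,
$$
(\Lambda F_{\theta})(\bu)\leq\sum_{\ell=1}^{m}\Bigl(\sum_{\nu\sim\lambda^{\ell}}\bigl(\phi_{\theta}(\lambda^{\ell})+\phi_{\theta}(\nu)\bigr)\Bigr)\prod_{\ell'\neq\ell}\phi_{\theta}(\lambda^{\ell'})
\leq\frac{\partial}{\partial\theta}F_{\theta}(\bu).
$$
This proves (2).

By the injectivity of $\boldsymbol{\lambda}$ and the third identity in~(\ref{eq:young}),
$$
\sum_{\bu\in W}F_{\theta}(\bu)\leq\Bigl(\sum_{\lambda}\phi_{\theta}(\lambda)\Bigr)^m=e^{m\Phi(\theta)},\qquad\text{where }~
\Phi(\theta)\deff 7\theta+8a(\theta)+\tfrac12a(\theta)^2 .
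$$
The function $\Phi$ is convex on $[0,7]$ and $\Phi(0)=0$. Since $a(7)=7(e-1)<12.03$, we have $\Phi(7)<49+96.24+72.37<218$. Hence $\Phi(\theta)\leq 218\theta/7$ on $[0,7]$, which proves (3).
\end{proof}

\begin{lemma}
\label{lem:decay}
Let $k=58$, $n\geq 59$, and $\delta\geq 0$. Assume that a function $Y$ on $W$ satisfies $1\leq Y(\bu)\leq 2h$ and
\begin{equation}
\label{eq:sub}
(n-1)Y(\bu)\leq(\Lambda Y)(\bu)+(n-1)\delta h
\end{equation}
for all $\bu\in W$. Then $\delta\geq 23^{-n}$.
\end{lemma}

\begin{proof}
Let $\mu\deff(n-1)/58$, so that $\mu\geq m\geq 1$. Define
$$
G(\theta)\deff e^{-(n-1)\theta}\langle F_{\theta},Y\rangle,\qquad
S(\theta)\deff e^{-(n-1)\theta}\sum_{\bu\in W}F_{\theta}(\bu).
$$
Since $n-1=406\mu/7$, Lemma~\ref{lem:test}(3) gives $S(\theta)\leq e^{-188\mu\theta/7}$ for $0\leq\theta\leq 7$. By Lemma~\ref{lem:test}(2), the symmetry of $\Lambda$, and~(\ref{eq:sub}), for $\theta>0$ we have
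$$
G'(\theta)\geq e^{-(n-1)\theta}\bigl\langle F_{\theta},\Lambda Y-(n-1)Y\bigr\rangle\geq-(n-1)\delta h\,S(\theta).
$$
Also, $G(0)=Y(\bu_0)\geq 1$ and $G(7)\leq 2hS(7)$. Integrating over $[0,7]$, we obtain
\begin{equation}
\label{eq:key}
1\leq 2h\,e^{-188\mu}+(n-1)\delta h\cdot\frac{7}{188\mu}=2h\,e^{-188\mu}+\frac{406}{188}\,\delta h .
\end{equation}

It remains to estimate $h$. We have $\ln 58!=180.45\ldots$ and $58\ln 22.5=180.58\ldots$\,. Since $r!\leq(58!)^{r/58}$ for $r\leq 58$, it follows that
$$
h\leq(58!)^{n/58}<22.5^{\,n}<22.5\,e^{181\mu}.
$$
Hence $2h\,e^{-188\mu}<45e^{-7}<0.05$, and (\ref{eq:key}) gives $\delta h>1/3$. Finally, $(23/22.5)^n\geq(23/22.5)^{59}>3$, and therefore $\delta>1/(3\cdot 22.5^{\,n})>23^{-n}$.
\end{proof}

\begin{theorem}
\label{thm:main}
If $n$ has a prime factor $p\geq 59$, then there is no perfect single-error-correcting code in $S_n$. Moreover,
$$
P(n,3)\leq\bigl(1-23^{-n}\bigr)(n-1)!\,.
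$$
\end{theorem}

\begin{proof}
Let $\cC\subseteq S_n$ have minimum distance at least 3. Apply Lemma~\ref{lem:system} with $k=58$, $\cA=B_{n,1}=\{\varepsilon,s_1,\ldots,s_{n-1}\}$, and $b=n$. By parts (2) and (3) of that lemma, $1\leq Y(\bu)\leq 2h$ for all $\bu\in W$. Since $s_i\bu=\bu$ whenever $i$ is not active, part (1) can be written as
$$
n\,y_{\bv}(\bu)=\sum_{i\text{ active in }\bu}\bigl(y_{\bv}(\bu)-y_{\bv}(s_i\bu)\bigr)-n\,e_{\bv}.
$$
Taking absolute values and averaging over $\bv$ gives $nY(\bu)\leq(\Lambda Y)(\bu)+n\delta h$. Multiplying by $(n-1)/n$, and using $\Lambda Y\geq 0$, we obtain~(\ref{eq:sub}). By Lemma~\ref{lem:decay}, $\delta=1-|\cC|/(n-1)!$ is at least $23^{-n}$.
\end{proof}

There are 16 primes smaller than 59, and each of them has exponent at most $\log_2N$ in an integer $n\leq N$. This implies the following.

\begin{cor}
\label{cor:count}
The number of lengths $n\leq N$ for which $S_n$ contains a perfect single-error-correcting code is at most $(1+\log_2N)^{16}$.
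\end{cor}

\begin{remark}
The conjecture in~\cite{ABJKPS} states that the linear system of the Young subgroup of type $(p-1,p-1,2)$ is nonsingular, and consequently that $S_{2p}$ has no perfect single-error-correcting code. Theorem~\ref{thm:main} proves the consequence for all $p\geq 59$, but it makes no claim about nonsingularity. For prime $n$, the bound of Theorem~\ref{thm:main} is stronger than the one in~\cite{PSABJK} for all $n>100$, since then $(n-1)!/23^n>n^{n/12}$.
\end{remark}

\section{Anticodes and Diameter Perfect Codes}
\label{sec:diameter}

In this section we apply the same ideas to larger distances. For double balls one more observation is needed. We may use $DB^i_{n,t}$ for any $i$ in Lemma~\ref{lem:system}, since $y_{\bv}$ and $\delta$ depend on the anticode only through its size. In particular, for each word $\bu$ we may choose an index $i$ which is not active in $\bu$, if there is one. We start with minimum distance four.

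\begin{theorem}
\label{thm:four}
If $n-1$ has a prime factor $p\geq 59$, then
$$
P(n,4)\leq\bigl(1-23^{-n}\bigr)\frac{n!}{2(n-1)}.
$$
\end{theorem}

\begin{proof}
Let $\cC\subseteq S_n$ have minimum distance at least 4, and use Lemma~\ref{lem:system} with $k=58$ and $b=2(n-1)$. Again, $1\leq Y\leq 2h$. By Lemma~\ref{lem:decay}, it suffices to verify~(\ref{eq:sub}) for each $\bu\in W$. If all $n-1$ indices are active in $\bu$, then $(\Lambda Y)(\bu)\geq(n-1)Y(\bu)$ and (\ref{eq:sub}) holds. Otherwise, choose $i$ with $s_i\bu=\bu$ and take
$$
\cA=DB^i_{n,1}=\{\varepsilon,s_i\}\cup\{s_j,~s_j\circ s_i~:~j\neq i\}.
$$
Lemma~\ref{lem:system}(1) becomes $2\sum_{j=1}^{n-1}y_{\bv}(s_j\bu)=-2(n-1)e_{\bv}$, i.e.,
$$
(n-1)y_{\bv}(\bu)=\sum_{j\text{ active in }\bu}\bigl(y_{\bv}(\bu)-y_{\bv}(s_j\bu)\bigr)-(n-1)e_{\bv}.
$$
Taking absolute values and averaging over $\bv$ gives~(\ref{eq:sub}).
\end{proof}

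For a general radius we use a cruder form of the decay estimate. It rests on the fact that most elements of a ball fix a given word with few active indices.

\begin{lemma}
\label{lem:move}
Let $t\geq 1$ and $n\geq 4t$. If at most $\alpha$ indices are active in $\bu\in W$, then at most $\frac{2t\alpha}{n}|B_{n,t}|$ permutations $\rho\in B_{n,t}$ satisfy $\rho\bu\neq\bu$.
\end{lemma}

\begin{proof}
If $\rho([i])=[i]$ for every active $i$, then $\rho$ preserves the set of positions of each run of equal letters, and so $\rho\bu=\bu$. It therefore suffices to show, for each $i\in[n-1]$, that at most $\frac{2t}{n}|B_{n,t}|$ elements of $B_{n,t}$ satisfy $\rho([i])\neq[i]$.

Let $c_j(\rho)$ be the number of positions $j'<j$ with $\rho(j')>\rho(j)$. The map $\rho\mapsto(c_1,\ldots,c_n)$ is a bijection from $S_n$ onto the integer vectors with $0\leq c_j<j$, and $w_K(\rho)=\sum_jc_j$. Assume that $\rho([i])\neq[i]$, and let $j>i$ be the position of the smallest of $\rho(i+1),\ldots,\rho(n)$. Then $\rho(j)\leq i$. The entries in positions $i+1,\ldots,j-1$ are larger than $\rho(j)$, and so is at least one of the first $i$ entries. Hence $c_j\geq j-i$. For fixed $j$, subtracting $j-i$ from $c_j$ maps the elements of $B_{n,t}$ with $c_j\geq j-i$ injectively into $B_{n,t-(j-i)}$. The number to be bounded is thus at most $\sum_{g=1}^{t}|B_{n,t-g}|$.

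A permutation of weight $s$ has at most $s$ descents. Hence, for $1\leq s\leq t$, each element of $B_{n,s-1}$ has at least $n-s$ neighbors of larger weight, and each element of $B_{n,s}$ has at most $s$ neighbors of smaller weight. It follows that $|B_{n,s-1}|\leq\frac{s}{n-s}|B_{n,s}|\leq\frac{t}{n-t}|B_{n,s}|$, and therefore
$$
\sum_{g=1}^{t}|B_{n,t-g}|\leq|B_{n,t}|\sum_{g\geq 1}\Bigl(\frac{t}{n-t}\Bigr)^g=\frac{t}{n-2t}|B_{n,t}|\leq\frac{2t}{n}|B_{n,t}|.
$$
\end{proof}

\begin{theorem}
\label{thm:smooth}
Let $t\geq 1$ and $D\in\{2t,2t+1\}$. If $P(n,D+1)=n!/b(n,D)$, then every prime factor of $b(n,D)$ is at most $2^{15}t^4$.
\end{theorem}

\begin{proof}
Let $k=2^{15}t^4$ and $b=b(n,D)$. Let $\cC$ be a code with minimum distance at least $D+1$ and size $n!/b$, and assume to the contrary that $b$ has a prime factor $p>k$. Since $b$ divides $n!$, we have $n\geq p>k>4t$. In Lemma~\ref{lem:system} we have $\delta=0$, so all the numbers $e_{\bv}$ vanish. Fix $\bv\in W$, write $y=y_{\bv}$, and let
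$$
M_R\deff\max\{|y(\bu)|~:~\bu\in W,~\inv(\bu)\leq R\}.
$$

Let $\inv(\bu)\leq R\leq 16nt^2$. By Lemma~\ref{lem:embed}(3) with $j=2^{10}t^3$, and since $m\leq n/k$, the number of active indices in $\bu$ is at most $\frac{n}{32t}+\frac{n}{32t}=\frac{n}{16t}$. In particular, some index $i$ is not active. We claim that
\begin{equation}
\label{eq:relation}
\sum_{\rho\in B_{n,t}}\gamma_{\rho}\,y(\rho\bu)=0\qquad\text{for some }\gamma_{\rho}\in\{1,2\}.
\end{equation}
If $D=2t$, this is Lemma~\ref{lem:system}(1) for $\cA=B_{n,t}$. If $D=2t+1$, take $\cA=DB^i_{n,t}$. Each element of $\cA\setminus B_{n,t}$ is $\rho\circ s_i$ for a unique $\rho\in B_{n,t}$, and $(\rho\circ s_i)\bu=\rho\bu$. This gives~(\ref{eq:relation}) in this case as well.

By Lemma~\ref{lem:move}, at least $\frac78|B_{n,t}|$ of the terms in~(\ref{eq:relation}) have $\rho\bu=\bu$. The other terms have total coefficient at most $\frac28|B_{n,t}|$, and they satisfy $\inv(\rho\bu)\leq R+t$. Hence $|y(\bu)|\leq\frac27M_{R+t}$, and so
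$$
M_R\leq\tfrac27M_{R+t}\qquad\text{for }0\leq R\leq 16nt^2.
$$
Apply this inequality $16nt$ times, starting with $R=0$. By parts (2) and (3) of Lemma~\ref{lem:system},
$$
1\leq M_0\leq(2/7)^{16nt}\,bh .
$$
But $(2/7)^{16}<e^{-20}$, $b\leq 2n^t\leq e^{nt}$, and $h\leq k^n\leq e^{11nt}$. Thus the right-hand side is at most $e^{-8nt}$, a contradiction.
\end{proof}

For $D\geq 4$ the conclusion of Theorem~\ref{thm:smooth} can hold only for finitely many $n$. To show this we use the following theorem of Siegel~\cite{Sie21} (see also~\cite{ShTi76}).

\begin{theorem}
\label{thm:siegel}
If a nonzero polynomial $Q$ with integer coefficients has at least two distinct complex roots, then the greatest prime factor of $Q(x)$ tends to infinity as the integer $x$ tends to infinity.
\end{theorem}

\begin{lemma}
\label{lem:poly}
For every $t\geq 1$ there are monic polynomials $Q_0$ and $Q_1$ of degree $t$, with integer coefficients, such that for all $n>t$,
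$$
t!\,b(n,2t)=Q_1(n),\qquad t!\,b(n,2t+1)=2Q_0(n-1).
$$
If $t\geq 2$, then each of them has at least two distinct roots.
\end{lemma}

\begin{proof}
The generating function of $S_n$ by weight is $\prod_{i=1}^{n}\frac{1-z^i}{1-z}$~\cite{Knu98}. Together with~(\ref{eq:DB}), this gives
$$
\sum_{s\geq 0}b(n,2s)z^s=(1-z)^{-n}\prod_{i=2}^{n}(1-z^i),\qquad
\sum_{s\geq 0}b(n,2s+1)z^s=2(1-z)^{-(n-1)}\prod_{i=3}^{n}(1-z^i).
$$
Factors with $i>t$ do not affect the coefficient of $z^t$, and the coefficient of $z^s$ in $(1-z)^{-x}$ is $x(x+1)\cdots(x+s-1)/s!$. The first claim follows, and for $t\geq 2$ and $\eta\in\{0,1\}$,
$$
Q_{\eta}(x)=x(x+1)\cdots(x+t-1)-\eta\,t(t-1)x^{t-2}+(\text{terms of degree less than }t-2).
$$
Hence the sum of the roots of $Q_{\eta}$ is $-\sum_{j=0}^{t-1}j$, and the sum of their squares is $\sum_{j=0}^{t-1}j^2+2\eta\,t(t-1)$. If all the roots were equal, then the sum of their squares would be $\frac1t\bigl(\sum_{j=0}^{t-1}j\bigr)^2$, which is smaller than $\sum_{j=0}^{t-1}j^2$.
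\end{proof}

\begin{theorem}
\label{thm:large}
For every $D\geq 4$ we have $P(n,D+1)<n!/b(n,D)$ for all sufficiently large $n$. In particular, for every $t\geq 2$ there are only finitely many $n$ for which $S_n$ contains a perfect $t$-error-correcting code.
\end{theorem}

\begin{proof}
Let $t=\lfloor D/2\rfloor\geq 2$. By Lemma~\ref{lem:poly} and Theorem~\ref{thm:siegel}, for all large $n$ the integer $t!\,b(n,D)$ has a prime factor $p>2^{15}t^4$. Since $p>t$, it divides $b(n,D)$. By Theorem~\ref{thm:smooth}, the bound $P(n,D+1)\leq n!/b(n,D)$ is not attained.
\end{proof}

To pass from Theorem~\ref{thm:large} to diameter perfect codes, we must know that no anticode is larger than a ball or a double ball. In the binary Hamming space this is a theorem of Kleitman~\cite{Kle66}. For the Kendall $\tau$-metric it was proved in~\cite{BE15} for $D=2,3$ and $n\geq 5$. We prove the next theorem in the Appendix.

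\begin{theorem}
\label{thm:anticode}
Let $t\geq 1$ and let $n$ be sufficiently large in terms of $t$. Then the optimal anticodes of diameter $2t$ in $S_n$ are exactly the balls of radius $t$, and the optimal anticodes of diameter $2t+1$ are exactly the double balls of radius $t$.
\end{theorem}

Whenever the optimal anticodes of diameter $D$ have size $b(n,D)$, a $D$-diameter perfect code has size $n!/b(n,D)$. Theorems~\ref{thm:main}, \ref{thm:four}, \ref{thm:large}, and~\ref{thm:anticode} therefore imply the following.

\begin{cor}
\label{cor:diameter}
There is no $D$-diameter perfect code in $S_n$ in each of the following cases.
\begin{itemize}
\item[$\bullet$] $D=2$ and $n$ has a prime factor $p\geq 59$.
\item[$\bullet$] $D=3$ and $n-1$ has a prime factor $p\geq 59$.
\item[$\bullet$] $D\geq 4$ and $n$ is sufficiently large in terms of $D$.
\end{itemize}
\end{cor}

\section{Conclusions and Open Problems}
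\label{sec:conclusion}

We have shown that the size of a ball or a double ball for which the code-anticode bound is attained can have only small prime factors, where ``small'' depends on the radius but not on the length. For radius one this excludes all lengths outside a very sparse set, and it gives new upper bounds on $P(n,3)$ and $P(n,4)$. For each larger radius it excludes all but finitely many lengths. We have also found the optimal anticodes of every fixed diameter for large $n$. The following problems are left open.

\begin{enumerate}
\item Prove that there is no perfect single-error-correcting code in $S_n$ for any $n\geq 4$. The remaining lengths have no prime factor larger than 53, and the first of them is $n=12$. A sharper test function in Lemma~\ref{lem:test} may lower the constant 59, but we do not expect this method to reach the powers of two.

\item Our threshold for $n$ in Theorem~\ref{thm:large} depends on $D$ and is not explicit. Is there an absolute constant $n_0$ such that, for $n\geq n_0$, the sphere packing bound is attained for no radius $t$ with $2\leq t<\frac12\bigl(\binom n2-1\bigr)$?

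\item For which $D$, growing with $n$, does Theorem~\ref{thm:anticode} remain true?

\item The ratio $P(n,3)/(n-1)!$ lies between $\frac12$~\cite{JSB10} and 1. Does it tend to 1?
\end{enumerate}

\section*{Appendix}

In this appendix we prove Theorem~\ref{thm:anticode}. We use the $\Delta$-system method of extremal set theory~\cite{DEF78,ErRa60}. Fix $t\geq 1$ and $D\in\{2t,2t+1\}$. All implied constants depend only on $D$.

Let $E$ be the set of pairs $(a,b)$ with $1\leq a<b\leq n$ and $b-a\leq D$, so that $|E|\leq Dn$. If $(a,b)\in I(\sigma)$ and $a<c<b$, then
\begin{equation}
\label{eq:between}
(a,c)\in I(\sigma)\quad\text{or}\quad(c,b)\in I(\sigma).
\end{equation}
Hence $w_K(\sigma)\geq b-a$, and it follows that $I(\sigma)\subseteq E$ whenever $w_K(\sigma)\leq D$.

By a \emph{sunflower} we mean a family of $D+2$ sets $K\cup P_1,\ldots,K\cup P_{D+2}$, where $K,P_1,\ldots,P_{D+2}$ are pairwise disjoint and $|P_j|\geq t$ for all $j$. The sets $P_j$ are its \emph{petals}.

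\begin{lemma}
\label{lem:sunflower}
Let $0\leq\ell\leq D$. A family $\cF$ of $\ell$-subsets of $E$ which contains no sunflower has size $O(n^{t-1})$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell<t$, then $|\cF|\leq|E|^{t-1}$. Let $\ell\geq t$. A maximal collection of pairwise disjoint members of $\cF$ has at most $D+1$ members, as otherwise we have a sunflower with $K=\emptyset$. Its union has at most $(D+1)\ell$ elements and it meets every member of $\cF$. For each element $e$ of this union, the family $\{F\setminus\{e\}:e\in F\in\cF\}$ contains no sunflower, so it has size $O(n^{t-1})$ by the induction hypothesis.
\end{proof}

\begin{lemma}
\label{lem:center}
If $n$ is sufficiently large, then every optimal anticode $\cA$ of diameter $D$ in $S_n$ is contained in a ball of radius $D-t$.
\end{lemma}

\begin{proof}
By right invariance we may assume that $\varepsilon\in\cA$. Then all elements of $\cA$ have weight at most $D$. By Lemma~\ref{lem:poly}, $|\cA|\geq b(n,2t)=(1+o(1))n^t/t!$. By Lemma~\ref{lem:sunflower}, applied to each weight separately, the family $\{I(\sigma):\sigma\in\cA\}$ contains a sunflower $K\cup P_1,\ldots,K\cup P_{D+2}$.

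We claim that $K=I(\pi)$ for some $\pi\in S_n$. For $a<b$, say that $b$ precedes $a$ if $(a,b)\in K$, and that $a$ precedes $b$ otherwise. We have to show that this relation is transitive. Any three elements of $[n]$ determine three pairs, and since $D+2\geq 4$, some petal $P_j$ contains none of these pairs. On these three elements the relation agrees with the order in the permutation whose inversion set is $K\cup P_j$. This proves the claim.

Now let $\sigma\in\cA$. Since $|I(\sigma)|\leq D$, some petal $P_j$ is disjoint from $I(\sigma)$. By~(\ref{eq:dist}),
$$
D\geq|I(\sigma)\,\triangle\,(K\cup P_j)|=|I(\sigma)\,\triangle\,K|+|P_j|\geq d_K(\sigma,\pi)+t .
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anticode}]
Let $\cA$ be an optimal anticode of diameter $D$. All balls of radius $t$ are anticodes of the same size, and the same holds for double balls. It therefore suffices to show that $\cA$ is contained in a ball of radius $t$ if $D=2t$, and in a double ball of radius $t$ if $D=2t+1$. The first case is Lemma~\ref{lem:center}.

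Let $D=2t+1$. By Lemma~\ref{lem:center} and right invariance, we may assume that $\cA\subseteq B_{n,t+1}$. Let
$$
\cF\deff\{I(\sigma)~:~\sigma\in\cA,~w_K(\sigma)=t+1\}.
$$
Any two members of $\cF$ intersect, since otherwise two elements of $\cA$ would be at distance $2t+2$. By the optimality of $\cA$ and Lemma~\ref{lem:poly},
\begin{equation}
\label{eq:F}
|\cF|\geq b(n,2t+1)-b(n,2t)=(1+o(1))\frac{n^t}{t!}.
\end{equation}
Note that at most $|E|^{t-1}=O(n^{t-1})$ members of $\cF$ contain two given distinct pairs.

Assume that no pair belongs to all members of $\cF$. Fix $F_0\in\cF$, and for each $e\in F_0$ choose $F_e\in\cF$ with $e\notin F_e$. Every member of $\cF$ contains some $e\in F_0$ and some $e'\in F_e$, and $e'\neq e$. There are at most $(t+1)^2$ choices for $e$ and $e'$, so $|\cF|=O(n^{t-1})$, contrary to~(\ref{eq:F}).

Hence some pair $(a,b)$ belongs to all members of $\cF$. If $b\geq a+2$, then by~(\ref{eq:between}) every member also contains $(a,a+1)$ or $(a+1,b)$, and again $|\cF|=O(n^{t-1})$. Thus $b=a+1$. Since $I(s_a)=\{(a,a+1)\}$, every element of weight $t+1$ in $\cA$ is at distance $t$ from $s_a$. Therefore, $\cA\subseteq DB^a_{n,t}$.
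\end{proof}

\end{document}
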